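\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corr}[equation]{Corollary}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{H\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\otau}{\overline{\tau}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Orders of Periodic Elements in Higher Topological Hochschild Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_{T^n}\HF$ be the $n$-fold iterated topological Hochschild homology of $\F$. Veen showed, in a range of $n$ and $p$, that its $T^n$-homotopy fixed points detect $v_{n-1}$, and Zha showed that they detect all powers of $v_{n-1}$. For every prime $p$, every $n$ and every closed subgroup $H\subseteq T^n$, we determine exactly which powers are detected by the $H$-homotopy fixed point spectral sequence in connective Morava $K$-theory. The last one has exponent $p^{n-1}+p^{2(n-1)}+\dots+p^{k(n-1)}$, where $k$ is maximal such that $H$ contains $(C_{p^k})^n$.

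We also give upper and lower bounds at all other heights, and show that $v_m$ is non-zero in $k(m)_*((\Lambda_{T^n}\HF)^{hH})$ if and only if the $p$-rank of $H$ exceeds $m$.
\end{abstract}

\section{Introduction}

The fixed points of topological Hochschild homology under the finite subgroups of the circle are understood in a few basic cases. The element $p$ has order of nilpotence $k+1$ in $\pi_0THH(\F)^{C_{p^k}}$, see \cite{HM97}. In the corresponding calculations for the integers \cite{BM94,Tsa97} and for the Adams summand \cite{AR02}, the powers of $v_1$ and $v_2$ are truncated at exponents given by the sums $p+p^2+\dots+p^k$ and $p^2+p^4+\dots+p^{2k}$. We show that this pattern continues through all heights when the circle is replaced by a torus.

Write $\Lambda_XR=X\otimes R$ for the Loday functor of \cite{BCD10}, and put
$$Y_n=\Lambda_{T^n}\HF,$$
with $T^n$ acting by translation. Let $k(m)$ be connective Morava $K$-theory, where $k(0)=H\Z_{(p)}$ and $v_0=p$. Veen \cite{Vee18} proved that $v_{n-1}$ is non-zero in $k(n-1)_*(Y_n^{hT^n})$ when $p\geq5$ and $n\leq p$, or $p=3$ and $n\leq2$. See \cite{Fan26} for variants with other coefficients. Recently Zha \cite{Zha26a} proved that $Y_n^{hT^n}$ has chromatic height exactly $n-1$ for all $n$ and $p$, and in \cite{Zha26b} extended this to connective coefficient rings.

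The higher versions of topological cyclic homology are assembled from the fixed points of \emph{finite} subgroups of $T^n$. There $v_{n-1}$ is nilpotent, so it is invisible to chromatic height, and the question is how many of its powers are present. For a closed subgroup $H\subseteq T^n$, the homotopy fixed point spectral sequence in $k(m)$-homology converges to
$$\pi_*(k(m)\wedge Y_n)^{hH}\cong\lim_s k(m)_*\big(F(E_sH_+,Y_n)^{hH}\big),$$
where the $E_sH$ are finite skeleta of $EH$. Veen detects $v_{n-1}$ at the stage $s=2$ for $H=T^n$. We define
\begin{align*}
\nu_m(H)&=\sup\{N\mid v_m^N\neq0\text{ in }\pi_*(k(m)\wedge Y_n)^{hH}\},\\
\nu'_m(H)&=\sup\{N\mid v_m^N\neq0\text{ in }k(m)_*(Y_n^{hH})\}.
\end{align*}
The second ring maps to the first, so $\nu_m(H)\leq\nu'_m(H)$. The powers counted by $\nu_m(H)$ are also non-zero in the $k(m)$-homology of any ring spectrum mapping to $Y_n^{hH}$, such as the strict fixed points.

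Let $k_j=k_j(H)\in\{0,1,\dots,\infty\}$ be the supremum of the $k$ such that $H$ has a subgroup isomorphic to $(C_{p^k})^j$. The \emph{$p$-rank} of $H$ is the number of $j\geq 1$ with $k_j>0$. Put
$$\rho_m(k)=p^m+p^{2m}+\dots+p^{km},$$
so that $\rho_m(0)=0$ and $\rho_m(\infty)=\infty$. The next two statements make up Theorem \ref{thm:main}.

\begin{thm}\label{thm:intro1}
For every prime $p$, every $n\geq1$ and every closed subgroup $H\subseteq T^n$,
$$\nu_{n-1}(H)=\rho_{n-1}(k_n).$$
\end{thm}

The case $H=T^n$ contains Veen's theorem and Zha's lower bound for $\F$. Already the elementary abelian group $(C_p)^n$ detects the first $p^{n-1}$ powers of $v_{n-1}$.

\begin{thm}\label{thm:intro2}
For every $m\geq0$ and every closed subgroup $H\subseteq T^n$,
$$\rho_m(k_{m+1})\leq\nu_m(H)\leq\sum_{i>m}\rho_m(k_i).$$
The upper bound is attained when $m=0$, and when $H$ has $p$-rank at most $m+1$.
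\end{thm}

For the Morava $K$-theory of the spectrum $Y_n^{hH}$ itself, Theorem \ref{thm:ordinary} gives the following.

\begin{thm}\label{thm:intro3}
The class $v_m$ is non-zero in $k(m)_*(Y_n^{hH})$ if and only if $H$ has $p$-rank greater than $m$. There is a constant $c$, depending only on $n$ and $p$, such that for all closed $H\subseteq T^n$
$$\rho_{n-1}(k_n)\leq\nu'_{n-1}(H)\leq c\,\rho_{n-1}(k_n).$$
\end{thm}

In particular, the kernel of the unit $k(m)_*\to k(m)_*(Y_n^{hT^n})$ is zero for $m<n$, and is generated by $v_m$ for $m\geq n$. Two questions are left open. We do not determine $\nu_m(H)$ when $m\geq 1$, $k_{m+1}<\infty$ and $k_{m+2}>0$, and we do not know whether one can take $c=1$.

The upper bounds start from the infinite cycles of Bruner and Rognes \cite{BR05}, whose relevance to redshift is discussed in \cite{Rog14}. Applied one circle at a time, they show that $v_m$ is zero, and not only nilpotent, on a torus of rank $m$. A comparison of Euler classes then handles the remaining cyclic factors. The lower bounds use an even ring spectrum under $Y_n$, built by Zha's method. For finite $H$ the relations imposed on its fixed points are far from a regular sequence. The main point is to enclose them in a regular ideal which contains $v_m^N$ only when $N>\rho_m(k)$.

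\section*{Organization}
Section \ref{sec:loday} fixes notation. In Section \ref{sec:cycles} we produce the infinite cycles, and in Section \ref{sec:even} the even ring spectrum. Theorems \ref{thm:intro1} and \ref{thm:intro2} are proved in Section \ref{sec:periodic}, and Theorem \ref{thm:intro3} in Section \ref{sec:EM}. Two arguments used in Section \ref{sec:periodic}, on the order of $p$ and on quotient modules, are postponed to the last two sections.

\section{The Loday Functor}\label{sec:loday}

We work in the $\infty$-category of $p$-local spectra. Commutative means $E_\infty$, and a $G$-action is a functor from $BG$. An action on a commutative $W$-algebra $B$ is always through $W$-algebra maps, so that the unit lifts to $W\to B^{hG}$. A spectrum is \emph{even} if its odd homotopy groups vanish. We write $B_*=\pi_*B$, and $H_*$ for mod $p$ homology.

The spectrum $Y_n$ is connective with finite homotopy groups, and $\pi_0Y_n=\F$. If $B$ is a commutative ring spectrum with $T^n$-action, then every map $\HF\to B$ of commutative ring spectra extends to an equivariant one $Y_n\to B$.

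Let $\lambda_1,\dots,\lambda_n$ be the coordinate characters of $T^n$, and let $T^l\subseteq T^n$ be the product of the first $l$ circles. By the Smith normal form, a closed subgroup can be written, after an automorphism of $T^n$, as
\begin{equation}\label{eq:standard}
H=C_{d_1}\times\dots\times C_{d_n},\qquad \ord_p(d_i)=k_i,
\end{equation}
where $C_0=S^1$. The inclusion and projection $T^n\to T^{n+1}\to T^n$ make $Y_n$ an $H$-equivariant retract of the ring spectrum $Y_{n+1}$. Hence $\nu_m(H)$ and $\nu_m'(H)$ do not change when $n$ is increased, and we may assume $n>m$ whenever this is convenient.

From now on $q=p^m$ and $a(k)=1+q+\dots+q^{k-1}$, so that
\begin{equation}\label{eq:numerics}
a(k)+q^k=1+\rho_m(k).
\end{equation}
Let $I$ be the kernel of $MU_*\to\F$, let $v_j\in MU_*$ be the coefficient of $x^{p^j}$ in the $p$-series, and let $I_m=(v_0,\dots,v_{m-1})$. We use the standard congruences \cite[Appendix A2]{Rav86}
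\begin{equation}\label{eq:pseries}
[p](x)\equiv\sum_{j\geq0}v_jx^{p^j}\mod I^2,\qquad [p](x)\equiv v_mx^q\mod (I_m,x^{q+1}).
\end{equation}
For homogeneous elements $y_i$ in the homotopy of a commutative ring spectrum $M$, we write $M/(y_1,y_2,\dots)$ for the smash product over $M$ of the cofibers $M/y_i$. The spectrum $k(m)$ is an associative $MU$-algebra \cite{Ang08} of the form
\begin{equation}\label{eq:km}
k(m)=MU/(z_i\mid i\geq0,\ i\neq q-1).
\end{equation}
Here $z_0=p$, and $z_i$ is a polynomial generator of degree $2i$ for $i>0$. We can and do take $z_{p^j-1}=v_j$ for $j<m$, and $z_{p^j-1}\equiv v_j$ modulo $v_m^2$ for $j>m$.

Let $U$ be a complex representation of $T^n$ with unit sphere $S(U)$, and let $X$ be an $MU$-module with $T^n$-action. The Thom isomorphism gives an equivariant cofiber sequence
\begin{equation}\label{eq:euler}
\Sigma^{-2\dim U}X\xrightarrow{\chi(U)}X\longrightarrow F(S(U)_+,X),
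\end{equation}
where $\chi(U)\in MU^*(BT^n)$ is the Euler class. With $t_i=\chi(\lambda_i)$, the direct sum $N\lambda_i$ has Euler class $t_i^N$, and the tensor power $\lambda_i^d$ has Euler class $[d](t_i)$.

\section{Infinite Cycles in the Homology of $\Lambda_{T^m}\HF$}\label{sec:cycles}

Let $\A$ be the Steenrod algebra, and let $\oxi_i$ and $\otau_i$ be the conjugates of Milnor's generators of $\A_*=H_*(\HF)$. Let $\A(m-1)$ be the usual finite sub Hopf algebra, with $\A(-1)=\F$. The dual $\C_m\subseteq\A_*$ of $\A/\!/\A(m-1)$ is the subalgebra generated by
$$\begin{cases}
\oxi_i^{\,p^{\max(m-i,0)}}\ (i\geq1)\text{ and }\otau_i\ (i\geq m)&\text{for $p$ odd,}\\
\oxi_i^{\,2^{\max(m+1-i,0)}}\ (i\geq1)&\text{for $p=2$.}
\end{cases}$$
When $p=2$ we write $\otau_i$ for $\oxi_{i+1}$. By Steinberger's calculation of the Dyer--Lashof operations \cite[Theorems III.2.2 and III.2.3]{BMMS86}, up to sign,
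\begin{equation}\label{eq:steinberger}
Q^{p^i}\otau_i=\otau_{i+1},\qquad\text{and for $p$ odd}\qquad \beta Q^{p^i}\otau_i=\oxi_{i+1}.
\end{equation}

We write $\sigma$ for the operator of degree one induced by a circle action.

\begin{lemma}[Bruner--Rognes]\label{lemma:BR}
Let $M$ be a commutative $\HF$-algebra with $S^1$-action, and let $x\in\pi_dM$ with $d>0$. The following classes lift to $\pi_*M^{hS^1}$:
\begin{enumerate}
\item $x^2$ and $Q^{d+1}x+x\,\sigma x$, if $p=2$;
\item $x^p$, if $p$ is odd and $d$ is even;
\item $\beta Q^rx$ and $Q^rx-x(\sigma x)^{p-1}$, if $p$ is odd and $d=2r-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the free commutative ring spectrum on $S^1_+\wedge S^d$. The class $x$ determines an equivariant $\HF$-algebra map $\HF\wedge P\to M$, so we may assume $M=\HF\wedge P$. By \cite[Theorem 1.2]{BR05} the listed classes are then infinite cycles in the homotopy fixed point spectral sequence. It converges strongly because $H_*P$ has finite type.
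\end{proof}

Collapsing $T^m$ to a point gives an equivariant map from $Y_m$ to $\HF$ with the trivial action. For $j\leq m$ we get a ring homomorphism
$$\epsilon_j\colon\pi_*(\HF\wedge Y_m)^{hT^j}\to H_*Y_m\to\A_*.$$

\begin{prop}\label{prop:image}
The image of $\epsilon_j$ contains $\C_j$.
\end{prop}
\begin{proof}
For $j=0$ this holds because $Y_m\to\HF$ has a section. For $j<m$, the $(j+1)$-st circle acts on $M=(\HF\wedge Y_m)^{hT^j}$. The homomorphism $\epsilon_j$ comes from an equivariant $\HF$-algebra map whose target has trivial action, so it commutes with Dyer--Lashof operations and $\epsilon_j\sigma=0$.

Lift the generators of $\C_j$ to $\pi_*M$ and apply Lemma \ref{lemma:BR}. For $p$ odd, \eqref{eq:steinberger} shows that the image of $\epsilon_{j+1}$ contains $\otau_{i+1}$ and $\oxi_{i+1}$ for $i\geq j$, and it also contains the $p$-th powers of the even generators of $\C_j$. For $p=2$ it contains $\otau_{i+1}$ for $i\geq j$ and the squares of all the generators. In both cases these classes generate $\C_{j+1}$.
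\end{proof}

\begin{corr}\label{corr:vanish}
The class $v_m$ is zero in $\pi_*(k(m)\wedge Y_m)^{hT^m}$.
\end{corr}
\begin{proof}
In the cofiber sequence
$$\Sigma^{2q-2}k(m)\xrightarrow{v_m}k(m)\to\HF\xrightarrow{\partial}\Sigma^{2q-1}k(m)$$
the map $\partial$ lifts the $m$-th Milnor primitive, up to a unit. Choose $x$ with $\epsilon_m(x)=\otau_m$. Then $\partial x\in\pi_0(k(m)\wedge Y_m)^{hT^m}$ has non-zero image in $\pi_0(k(m)\wedge Y_m)=\F$. Multiplication by $\partial x$ is therefore an equivariant self-equivalence of $k(m)\wedge Y_m$, so $\partial x$ is a unit. But $v_m\cdot\partial x=0$.
\end{proof}

\section{An Even Ring Spectrum under $\Lambda_{T^n}\HF$}\label{sec:even}

The construction in this section is that of Zha \cite[Section 3]{Zha26a}, started from $\HF$ instead of $H\Z_{(p)}$. It rests on work of Hahn and Wilson \cite{HW22} and on the use of Wilson spaces by Hahn, Raksit and Wilson \cite{HRW22}. A determinant is inverted in a similar way in \cite{Zha26b}. We include the proof of the version we need.

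\begin{lemma}\label{lemma:relative}
Let $W\to B$ be a map of even commutative $MU$-algebras, such that $B_*$ is the quotient of $W_*$ by a regular sequence $h_1,h_2,\dots$.
\begin{enumerate}
\item The spectrum $THH(B/W)$ is even. Its homotopy has an increasing multiplicative filtration whose associated graded is the divided power algebra $\Gamma_{B_*}(\sigma^2h_1,\sigma^2h_2,\dots)$, where $|\sigma^2h_i|=|h_i|+2$.
\item In $\pi_*THH(B/W)^{hS^1}$ we have $h_i\equiv\pm t\,\sigma^2h_i$ modulo $t^2$.
\item In $\pi_*THH(\HF/MU)$ the class $\sigma^2v_j$ is a non-zero multiple of $(\sigma^2p)^{p^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Proposition 3.6]{Ang08}, $\pi_*(B\wedge_WB)$ is an exterior algebra over $B_*$ on classes $\sigma h_i$ of degree $|h_i|+1$. The K\"unneth spectral sequence for $THH(B/W)=B\wedge_{B\wedge_WB}B$ thus has the stated divided power algebra as its $E^2$-term, where $\sigma^2h_i$ is the suspension of $\sigma h_i$. It collapses because it is even. Part 2 is \cite[Lemma A.4.1]{HW22}.

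The map $\A_*\to\pi_*(\HF\wedge_{MU}\HF)$ sends $\otau_j$ to a non-zero multiple of $\sigma v_j$ modulo decomposables, since the $j$-th Milnor primitive is the Bockstein of $v_j$ on the $MU$-module $k(j)$. Suspension annihilates decomposables, so part 3 follows from B\"okstedt's relation $\sigma\otau_j=(\sigma\otau_0)^{p^j}$ in $THH(\F)$, see \cite[Section 5]{AR05}. Compare \cite[Lemma 2.3]{Zha26a}.
\end{proof}

Let $B$ be an even commutative $MU$-algebra with $T^n$-action, equipped with a non-equivariant $MU$-algebra map $\HF\to B$. Its homotopy fixed point spectral sequence collapses. Hence $\pi_*B^{hT^n}$ is even, and is complete in each degree for the ideal $\ft=(t_1,\dots,t_n)$, with associated graded $B_*[t_1,\dots,t_n]$. The ideal $I$ maps into $\ft$. Define $\mu_i\in B_2$ by $p\equiv\sum_it_i\mu_i$ modulo $\ft^2$. There are units $u_j\in\F^\times$ such that
\begin{equation}\label{eq:rognes}
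v_j\equiv u_j\big(t_1\mu_1^{p^j}+\dots+t_n\mu_n^{p^j}\big)\mod\ft^2.
\end{equation}
Indeed, the coefficient of $t_i$ can be read off after restricting to the $i$-th circle, and then Lemma \ref{lemma:relative} applies through the equivariant map $THH(\HF/MU)\to B$. For $j=n-1$ the sum in \eqref{eq:rognes} is the Rognes element of \cite{Vee18}. Put
$$\Delta_n=\det\big(\mu_i^{p^j}\big)_{1\leq i\leq n,\ 0\leq j<n}\in B_*.$$

\begin{prop}\label{prop:even}
For every $n\geq0$ there is a $B$ as above such that:
\begin{enumerate}
\item $B_*=\F[x_\alpha]/(r_\beta)$, where the $r_\beta$ form a regular sequence, and the $x_\alpha$ and $r_\beta$ have positive even degrees, with finitely many in each degree;
\item $\Delta_n$ is not nilpotent.
\end{enumerate}
\end{prop}
\begin{proof}
For $n=0$ take $B=\HF$, with $\Delta_0=1$. Suppose $B$ is given for $n$, and lift each $x_\alpha$ to $\pi_*B^{hT^n}$. The spectrum $gl_1(B^{hT^n})$ is even, so the lift extends from the bottom cell to a map $\Sigma^{|x_\alpha|}MU\to gl_1(B^{hT^n})$. By adjunction we get a map of commutative $MU$-algebras
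$$W=MU\wedge\bigwedge_\alpha\Sigma^\infty_+\Omega^\infty\Sigma^{|x_\alpha|}MU\longrightarrow B^{hT^n}.$$
By Wilson's theorem \cite{Wil73}, see \cite[Theorem 3.1.2]{HRW22}, $W_*=MU_*[x_\alpha,y_\gamma]$ is polynomial of finite type on generators of positive even degree, the $x_\alpha$ being the bottom cells. After subtracting polynomials in the $x_\alpha$, the $y_\gamma$ map to zero in $B_*$. Thus $B_*$ is the quotient of $W_*$ by the regular sequence made up of $p$, polynomial generators of $MU_*$, the $y_\gamma$ and the $r_\beta$. We choose it to contain all the $v_j$.

Let $B'=THH(B/W)$. Since $T^n$ acts on $B$ through $W$-algebra maps, $B'$ has a $T^{n+1}$-action, and $B\to B'$ is $T^n$-equivariant. By Lemma \ref{lemma:relative}, $B'$ is even, and $B'_*$ has an associated graded of the form $B_*[w_\delta]/(w_\delta^p)$. Lifting generators and relations gives a presentation of $B'_*$. The relations form a regular sequence because their leading forms $r_\beta$ and $w_\delta^p$ do. This proves part 1 for $B'$.

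By \eqref{eq:rognes} and Lemma \ref{lemma:relative}, $\mu_{n+1}^{p^j}$ is a unit multiple of $\sigma^2v_j\in B'_*$. These classes, for $j\geq0$, are therefore linearly independent over $B_*$. Expanding the determinant gives, for every $r\geq0$,
$$\Delta_{n+1}^{p^r}=\Delta_n^{p^r}\mu_{n+1}^{p^{n+r}}+\sum_{j<n}b_j^{p^r}\mu_{n+1}^{p^{j+r}}$$
with $b_j\in B_*$. This is non-zero since $\Delta_n^{p^r}\neq0$.
\end{proof}

\begin{corr}\label{corr:even}
For every $n\geq1$ there is a non-zero even commutative $MU$-algebra $B$ with $T^n$-action and an equivariant ring map $Y_n\to B$, such that in the homotopy of $R=B^{hT^n}$
$$IR_*=\ft=(v_0,\dots,v_{n-1}),$$
and the associated graded of the $\ft$-adic filtration is the polynomial ring $B_*[v_0,\dots,v_{n-1}]$.
\end{corr}
\begin{proof}
Take the algebra of Proposition \ref{prop:even}, and invert a lift of $\Delta_n$ to its homotopy fixed points. The result $B$ is non-zero. By \eqref{eq:rognes}, the elements $v_0,\dots,v_{n-1}$ are obtained from $t_1,\dots,t_n$ by a matrix over $R_*$ whose determinant is a unit modulo $\ft$, and hence a unit.
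\end{proof}

\section{Periodic Elements}\label{sec:periodic}

We begin with the upper bound, in a form that will be used again in Section \ref{sec:EM}.

\begin{prop}\label{prop:upper}
Let $X$ be a commutative ring spectrum with $T^n$-action, and assume that $v_m^e=0$ in $\pi_*(k(m)\wedge X)^{hT^l}$. Let $K=T^l\times C_{d_{l+1}}\times\dots\times C_{d_n}$, where $k_i=\ord_p(d_i)$ is finite for $i>l$. Then $v_m^N=0$ in $\pi_*(k(m)\wedge X)^{hK}$ for
$$N=e+\sum_{i>l}\big(e(q^{k_i}-1)+a(k_i)\big).$$
\end{prop}
\begin{proof}
Put $b=\sum_{i>l}(q^{k_i}-1)$. The space $P=\prod_{i>l}S(q^{k_i}\lambda_i)$ is a $T^n$-CW complex with cells $T^n/T^l\times D^{2j}$ for $0\leq j\leq b$. So the $k(m)$-module $F(P_+,k(m)\wedge X)^{hT^n}$ has a filtration with $b+1$ quotients, each a finite sum of suspensions of $(k(m)\wedge X)^{hT^l}$. Its homotopy is therefore annihilated by $v_m^{e(b+1)}$.

Over $k(m)_*$ the series $[p](x)$ is a unit multiple of $v_mx^q$. This is clear for $m=0$, and follows from \eqref{eq:pseries} and the grading for $m>0$. By induction on $k_i$, the Euler class $[d_i](t_i)$ of $\lambda_i^{d_i}$ is a unit multiple of $v_m^{a(k_i)}t_i^{q^{k_i}}$ in $k(m)^*(BT^n)$. Comparing the cofiber sequences \eqref{eq:euler}, we see that multiplication by $v_m^{a(k_i)}$ on $k(m)$ extends to an equivariant map of $k(m)$-modules
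$$\Sigma^{2q^{k_i}-2}F\big(S(q^{k_i}\lambda_i)_+,k(m)\big)\longrightarrow F\big(S(\lambda_i^{d_i})_+,k(m)\big).$$
Smash these maps with $X$ and with the duals of the other spheres, and compose them, one coordinate at a time. Since $\prod_{i>l}S(\lambda_i^{d_i})=T^n/K$, the result is a $k(m)_*$-linear map
$$\pi_*F(P_+,k(m)\wedge X)^{hT^n}\longrightarrow\pi_{*+2b}(k(m)\wedge X)^{hK}$$
which takes $1$ to $v_m^{\sum a(k_i)}$. This element is thus annihilated by $v_m^{e(b+1)}$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $n=m+1$ and $H=(C_{p^k})^n$ with $k$ finite. Then $\nu_m(H)\geq\rho_m(k)$.
\end{prop}
\begin{proof}
Put $N=1+\rho_m(k)$, and take $B$ and $R$ from Corollary \ref{corr:even}. Let $M=MU\wedge R$. We keep the names $v_j$, $I_m$ and $\ft$ for the elements and ideals of $M_*$ that come from $R_*$, and write $\eta\colon MU_*\to M_*$ for the map from the left smash factor. Then $M_*=R_*[g_1,g_2,\dots]$, where $g(y)=\sum_{i\geq0}g_iy^{i+1}$, with $g_0=1$, is a strict isomorphism from the formal group law classified by $\eta$ to that of $R$.

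\emph{Step 1: reduction to a quotient of $M$.}
The space $P=\prod_{i=1}^nS(N\lambda_i)$ is a finite free $H$-complex. Hence there is a ring map
$$(k(m)\wedge Y_n)^{hH}\to F(P_+,k(m)\wedge B)^{hH}\simeq k(m)\wedge F(P_+,B)^{hH}.$$
Since $T^n/H=\prod_iS(\lambda_i^{p^k})$, \eqref{eq:km} and \eqref{eq:euler} identify the target with
\begin{equation}\label{eq:quotient}
M/\big(\eta(z_i),\ [p^k](t_j),\ t_j^N\ \big|\ i\neq q-1,\ 1\leq j\leq n\big).
\end{equation}
It is enough to show that $\eta(v_m)^{N-1}$ is non-zero in the homotopy of \eqref{eq:quotient}.

\emph{Step 2: the elements $\eta(z_i)$.}
The $p$-series of the law classified by $\eta$ is $g^{-1}([p](g(y)))$. Since $IR_*=\ft$, the congruences \eqref{eq:pseries} give
\begin{equation}\label{eq:eta}
\eta(v_j)\equiv\sum_{l=0}^jv_l\,(g_{p^{j-l}-1})^{p^l}\mod\ft^2.
\end{equation}
They also give $\eta(v_j)\in I_m$ for $j<m$, and $\eta(v_m)\equiv v_m$ modulo $I_m$.

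We define homogeneous elements $f_1,f_2,\dots$ of $M_*$ such that, modulo $\ft$ and up to a unit, $f_i$ is a monic polynomial of positive degree in $g_i$ with coefficients in $B_*[g_1,\dots,g_{i-1}]$.

If $i+1$ is not a power of $p$, let $f_i=\eta(z_i)$. Modulo $\ft$ the formal group law of $R$ is additive, so $\eta$ reduces to the mod $p$ Hurewicz homomorphism of $MU$. Thus $f_i$ reduces to a non-zero multiple of $g_i$ plus a polynomial in $g_1,\dots,g_{i-1}$.

If $i=p^r-1$ with $r\geq1$, put $j=m+r$. Modulo $I_m$ the ideal $\ft$ is generated by $v_m$, so we can write $v_l\equiv c_lv_m$ for $l>m$, with $c_l\in R_*$. We have $\eta(z_{p^j-1})\equiv\eta(v_j)$ modulo $\ft^2$ by the choice of the $z_i$. So by \eqref{eq:eta} there is an $f_i$ with
$$\eta(z_{p^j-1})\equiv v_mf_i\mod I_m,\qquad f_i\equiv g_i^q+\sum_{l=m+1}^jc_l\,(g_{p^{j-l}-1})^{p^l}\mod\ft.$$

\emph{Step 3: a regular ideal.}
Let $\fa\subseteq M_*$ be generated by the sequence
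\begin{equation}\label{eq:sequence}
v_0,\dots,v_{m-1},\ v_m^N,\ f_1,f_2,\dots.
\end{equation}
The $\ft$-adic filtration of $M_*$ is separated, with associated graded $B_*[g_1,g_2,\dots][v_0,\dots,v_m]$. The leading form of each term of \eqref{eq:sequence} is a non-zero-divisor, so each term is one in $M_*$.

By Corollary \ref{corr:even} and completeness, the first $m+1$ terms form a regular sequence in $R_*$, and hence in $M_*$. The powers of $v_m$ filter $M_*/(I_m,v_m^N)$ with $N$ quotients, each isomorphic to $B_*[g_1,g_2,\dots]$. By Step 2 the $f_i$ form a regular sequence on this ring, and the quotient by them is a non-zero free $B_*$-module. It follows that \eqref{eq:sequence} is regular, and that all $N$ quotients of the $v_m$-adic filtration of $M_*/\fa$ are non-zero. In particular
$$\eta(v_m)^{N-1}\equiv v_m^{N-1}\not\equiv0\mod\fa.$$

\emph{Step 4: all the relations lie in $\fa$.}
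For the $\eta(z_i)$ this follows from Step 2. For $t_j^N$ it holds because $t_j\in(I_m,v_m)$. All coefficients of the $p$-series of $R$ lie in $\ft$, so \eqref{eq:pseries} gives $[p](y)\in(I_m,v_my^q)$ for every $y\in\ft\subseteq R_*$ of degree $-2$. By induction on $k$ and \eqref{eq:numerics},
$$[p^k](t_j)\in\big(I_m,\,v_m^{a(k)}t_j^{q^k}\big)\subseteq(I_m,v_m^N).$$

By Lemma \ref{lemma:kernel}, the kernel of the map from $M_*$ to the homotopy of \eqref{eq:quotient} is contained in $\fa$. By Step 3 it does not contain $\eta(v_m)^{N-1}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be any prime, $m\geq0$, and $H\subseteq T^n$ a closed subgroup. Then
$$\rho_m(k_{m+1})\leq\nu_m(H)\leq\sum_{i>m}\rho_m(k_i),$$
with equality on the right if $m=0$ or $k_{m+2}=0$. In particular $\nu_{n-1}(H)=\rho_{n-1}(k_n)$.
\end{thm}
\begin{proof}
Assume that $n>m$ and that $H$ is in the form \eqref{eq:standard}. For finite $k\leq k_{m+1}$, the group $H$ contains $(C_{p^k})^{m+1}\subseteq T^{m+1}$, and the projection $Y_n\to Y_{m+1}$ is equivariant for this subgroup. So Proposition \ref{prop:lower} gives the lower bound.

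If $k_{m+1}=\infty$ we are done. Otherwise $H\subseteq T^m\times C_{d_{m+1}}\times\dots\times C_{d_n}$, where the cyclic factors are finite. Corollary \ref{corr:vanish} and the map $Y_m\to Y_n$ show that Proposition \ref{prop:upper} applies to $Y_n$ with $l=m$ and $e=1$. By \eqref{eq:numerics} it gives the upper bound.

The two bounds agree if $k_{m+2}=0$. For $m=0$ the upper bound is $\sum_ik_i$, and it is attained by Proposition \ref{prop:orderp}, applied to the Sylow $p$-subgroup of $H$.
\end{proof}

\section{Eilenberg--Mac Lane Splittings}\label{sec:EM}

Homology does not commute with homotopy fixed points, so Corollary \ref{corr:vanish} does not by itself show that $v_m$ vanishes in the $k(m)$-homology of $Z_m=Y_m^{hT^m}$. We obtain this from a splitting theorem.

\begin{thm}\label{thm:EM}
If $V$ is a finite spectrum whose cohomology is free over $\A(m-1)$, then $V\wedge Z_m$ is a wedge of suspensions of $\HF$.
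\end{thm}
\begin{proof}
Let $G=F(V,V)$, and put
$$E=\pi_*(\HF\wedge G\wedge Y_m)^{hT^m},\qquad L=\pi_*(\HF\wedge V\wedge Y_m)^{hT^m}.$$
Then $E$ is a ring and $L$ is a left $E$-module. The Steenrod algebra acts on both through the first smash factor, subject to the Cartan formula. Fix $r\geq m$, and let $\omega$ be the top class of $\A(r)$. Call an element \emph{invariant} if it is annihilated by the augmentation ideal of $\A(r)$. We claim that $L$ is free over $\A(r)$.

The module $H_*G\otimes\C_m$ is dual to $\A\otimes_{\A(m-1)}H^*G$, which is free over $\A$. Hence it is free over $\A(r)$, and its invariant element $1$ equals $\omega y$ for some $y$. By Proposition \ref{prop:image}, $y$ lifts along $E\to H_*G\otimes\A_*$ to an element $\tilde y$.

The element $u=\omega\tilde y$ is invariant of degree zero. Its image in $H_*G\otimes H_*Y_m$ differs from $1$ by an element whose components in $H_*Y_m$ have positive degree. The components in the finite ring $H_*G$ then have negative degree, so this difference is nilpotent. Thus $u$ becomes a unit when the action is forgotten, and so it is a unit in $E$. Its inverse is invariant too. For every invariant $x\in L$ the Cartan formula now gives
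$$x=\omega(\tilde yu^{-1}x).$$
Since $\A(r)$ is a local Frobenius algebra, $L$ is the sum of a free module and a module $L'$ with $\omega L'=0$. By the displayed formula $L'$ has no non-zero invariants, so $L'=0$. This proves the claim.

The spectrum $V\wedge Z_m$ is the limit of the spectra $V\wedge F(E_sT^m_+,Y_m)^{hT^m}$, which are bounded below with finite homotopy groups. Let $H_c^*$ be the colimit of their mod $p$ cohomology. Its graded dual is $L$, which is injective over every $\A(r)$. So $H_c^*$ is flat over every $\A(r)$, and hence over $\A$. The inverse limit of Adams spectral sequences
$$\operatorname{Ext}_\A^{s,t}(H_c^*,\F)\Rightarrow\pi_{t-s}(V\wedge Z_m)$$
converges strongly, see \cite[7.1]{CMP87} and \cite[Proposition 2.2]{LNR12}. By flatness it is concentrated on the line $s=0$, so $\pi_*(V\wedge Z_m)\to L$ is injective.

This map factors through the mod $p$ Hurewicz homomorphism, which is therefore injective. A linear retraction of the Hurewicz homomorphism is represented by a map from $V\wedge Z_m$ to a wedge of suspensions of $\HF$, and that map is an equivalence.
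\end{proof}

\begin{thm}\label{thm:ordinary}
Let $H\subseteq T^n$ be a closed subgroup.
\begin{enumerate}
\item The class $v_m$ is non-zero in $k(m)_*(Y_n^{hH})$ if and only if $H$ has $p$-rank greater than $m$.
\item There is a constant $c=c(n,p)$ such that $\rho_{n-1}(k_n)\leq\nu'_{n-1}(H)\leq c\,\rho_{n-1}(k_n)$.
\end{enumerate}
\end{thm}
\begin{proof}
The non-vanishing statements follow from Theorem \ref{thm:main}. For the rest we may assume that the non-zero $d_i$ in \eqref{eq:standard} are powers of $p$. Indeed, a group of order prime to $p$ acting through a torus does not change a $p$-local spectrum on passing to homotopy fixed points.

\emph{Proof of part 1.}
Assume $n>m$ and $k_{m+1}=0$. Then $H\subseteq T^m$, so there is a ring map $Z_m\to Y_n^{hH}$. It suffices to show that $v_m=0$ in $k(m)_*Z_m$, which is clear for $m=0$. For $m\geq1$, Mitchell \cite{Mit85} constructed a finite spectrum $V$ with $\A(m-1)$-free cohomology and $K(m)_*V\neq0$. As $k(m)_*$ is a graded principal ideal domain, some suspension of $k(m)$ is a $k(m)$-module retract of $k(m)\wedge V$. So $k(m)_*Z_m$ is, up to a shift, a summand of $k(m)_*(V\wedge Z_m)$. By Theorem \ref{thm:EM} this is annihilated by $v_m$.

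\emph{Proof of part 2.}
Put $m=n-1$ and $k=k_n$. By part 1 we may assume $1\leq k<\infty$. For $n=1$ the claim follows from $\pi_0THH(\F)^{C_{p^k}}=\Z/p^{k+1}$, so let $m\geq1$.

Let $Z$ be the connective cover of $Z_m$. By part 1, and since bounded above spectra are $K(m)$-acyclic, $K(m)_*Z=0$. Hence $v_m^e=0$ in $k(m)_*Z$ for some $e$ depending only on $m$ and $p$. Let $X=THH(Z)$. The map $Z\to Y_n^{hT^m}$ extends to a map from $X$ which is equivariant for the last circle, and this gives ring maps
$$X^{C_{p^k}}\to X^{hC_{p^k}}\to Y_n^{h(T^m\times C_{p^k})}\to Y_n^{hH}.$$
The spectrum $k(m)\wedge X_{hC_{p^i}}$ is a module over $(k(m)\wedge X)^{hC_{p^i}}$. By Proposition \ref{prop:upper} with $l=0$, its homotopy is annihilated by $v_m^{eq^i+a(i)}$. The cofiber sequences $X_{hC_{p^i}}\to X^{C_{p^i}}\to X^{C_{p^{i-1}}}$ of \cite[Theorem 2.2]{HM97} now give
$$\nu'_m(H)<\sum_{i=0}^k\big(eq^i+a(i)\big)\leq(e+1)\big(1+\rho_m(k)\big)\leq2(e+1)\rho_m(k),$$
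where we used $a(i)\leq q^i$.
\end{proof}

\section{The Order of $p$}\label{sec:orderp}

At height zero every cyclic factor of $H$ contributes to the order. We detect this in the Loday construction relative to the integers. In this section $\Z$ means $\Z_{(p)}$, and tensor products and symmetric powers are derived.

\begin{prop}\label{prop:orderp}
If $H\subseteq T^n$ is a finite $p$-group, then $|H|$ is non-zero in $\pi_0(H\Z\wedge Y_n)^{hH}$.
\end{prop}
\begin{proof}
Regard $\Z$ as the $\Z[x]$-algebra $\Z[x]/(x)$, and let $D$ be its tensor with $T^n$ in simplicial commutative $\Z[x]$-algebras. The cofiber $D/(x-p)$ is the tensor of $\F$ with $T^n$ over $\Z$, so it receives an equivariant ring map from $H\Z\wedge Y_n$.

Let $C$ be the chain complex of $T^n$. Then $D=\Z[x]\otimes_{\Sym(C)}\Z=\bigoplus_{w\geq0}D_w$, where $D_w$ is the $w$-th symmetric power of the cofiber of the augmentation $C\to\Z$. Thus $D_w$ is $w$-connective, and there are equivariant cofiber sequences
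$$D_{w-1}\xrightarrow{x}D_w\to\Sym^w(\Sigma C).$$
Put $G_w=\pi_0D_w^{hH}$. These groups have three properties.
\begin{enumerate}
\item For $w\geq1$ the group $G_w$ is annihilated by $|H|$. This follows from the transfer, since $\pi_0D_w=0$.
\item The kernel of $x\colon G_0=\Z\to G_1$ is $|H|\Z$. Indeed, $C$ is a finite complex of free $\Z[H]$-modules, so $\pi_0C^{hH}\cong\pi_0C_{hH}=\Z$, and this maps to $G_0$ by multiplication by $|H|$.
\item For $w\geq2$ the kernel of $x\colon G_{w-1}\to G_w$ is annihilated by $w$. By Euler's formula for homogeneous polynomials, multiplication by $w$ on $\Sym^w(\Sigma C)$ factors naturally through $\Sigma C\otimes\Sym^{w-1}(\Sigma C)$. The homotopy fixed points of the latter agree with its homotopy orbits, and so are $w$-connective. Hence $w$ annihilates $\pi_1\Sym^w(\Sigma C)^{hH}$, which surjects onto the kernel.
\end{enumerate}

By connectivity $D=\prod_wD_w$. If $|H|$ were zero in $\pi_0(D/(x-p))^{hH}$, there would be elements $y_w\in G_w$ with
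$$|H|=-py_0\qquad\text{and}\qquad xy_{w-1}=py_w\quad\text{for }w\geq1.$$
Then $py_1=xy_0\neq0$ by property 2. Put $b_w=w-\ord_p(w!)$, which is at least the sum of the $p$-adic digits of $w$. We claim that $p^{b_w}y_w\neq0$ for all $w\geq1$. This has just been shown for $w=1$. If it holds for $w-1$, then $p^{b_w-1}y_{w-1}$ is not annihilated by $w$, because $b_{w-1}=b_w-1+\ord_p(w)$. By property 3 its product with $x$, which is $p^{b_w}y_w$, is non-zero. Since the $b_w$ are unbounded, the claim contradicts property 1.
\end{proof}

\section{Quotient Modules}\label{sec:quotient}

Coning off elements that do not form a regular sequence may annihilate classes outside the ideal they generate. The following lemma, used in Proposition \ref{prop:lower}, limits this effect.

\begin{lemma}\label{lemma:kernel}
Let $M$ be an even commutative ring spectrum. Let $\fa\subseteq M_*$ be generated by a regular sequence of homogeneous elements $y_1,y_2,\dots$, each of which is a non-zero-divisor in $M_*$. If $e_1,e_2,\dots$ are homogeneous elements of $\fa$, then the kernel of $M_*\to\pi_*M/(e_1,e_2,\dots)$ is contained in $\fa$.
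\end{lemma}
\begin{proof}
Let $\overline M=M/(y_1,y_2,\dots)$, so that $\pi_*\overline M=M_*/\fa$. Multiplication by $y_i$ on $M/y_i$ is null on the bottom cell, so it factors through an element of $\pi_{2|y_i|+1}(M/y_i)=0$. Hence every $y_i$, and so every homogeneous element of $\fa$, acts on $\overline M$ by a null map of $M$-modules.

By induction on $r$, the module $\overline M\wedge_MM/(e_1,\dots,e_r)$ is a sum of suspensions of $\overline M$, and the canonical map from $\overline M$ is the inclusion of a summand. Passing to the colimit, $\overline M\to\overline M\wedge_MM/(e_1,e_2,\dots)$ is injective on homotopy. An element of $M_*$ that vanishes in $\pi_*M/(e_1,e_2,\dots)$ therefore vanishes in $M_*/\fa$.
\end{proof}

\end{document}
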